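\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\RD}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{The one-sided $p$-cell orders of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-sided $p$-cell orders of the symmetric groups depend on $p$, although the cells themselves do not; this answers a question of Jensen. For every prime $p$ and all $N\geq C(\log p)^2$, neither the right $p$-cell order nor the right Kazhdan--Lusztig order on $\Sym_N$ contains the other. The orders for two distinct primes are also incomparable for large $N$. Moreover, these orders detect all torsion: if the $p$-cell order is contained in the Kazhdan--Lusztig order for $N=\binom{n+1}{2}-1$, then the $p$-canonical basis for $\Sym_n$ is the Kazhdan--Lusztig basis.
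\end{abstract}

\maketitle

\section*{Introduction}

Fix $p$ to be a prime or zero. The Hecke algebra of the symmetric group $\Sym_n$ has a \emph{$p$-canonical basis}, given by the characters of the indecomposable parity sheaves on the flag variety with coefficients in a field of characteristic $p$ \cite{JMW,JW}. For $p=0$ this is the Kazhdan--Lusztig basis \cite{KL}. Each of these bases determines left, right and two-sided preorders on $\Sym_n$, which record the basis elements that can be reached from a given one by multiplication. We refer to them as the \emph{$p$-cell orders}, and their equivalence classes are the \emph{$p$-cells}. The left and right orders are exchanged by inversion, and so we shall work with the right order, $\leq^p_R$.

The basis is very sensitive to the characteristic. Braden found that the $2$-canonical and Kazhdan--Lusztig bases differ for $\Sym_8$ \cite[Appendix]{Wil12}, and Williamson showed that the primes for which the bases differ can be exponentially large in $n$ \cite{Wil17}. Lanini and McNamara showed that such differences are already visible inside a single cell \cite{LM}.

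On the other hand, a great deal of the cell structure is independent of $p$. Jensen proved that the $p$-cells are given by the Robinson--Schensted correspondence in every characteristic \cite{ABC}. He went on to prove that the two-sided $p$-cell order is always the dominance order, and that distinct right cells of the same shape are always incomparable \cite{Jen}. In the latter paper he records as an open question the problem of relating the one-sided $p$-cell order to the one-sided Kazhdan--Lusztig order. A change in a structure constant does not by itself settle this. The order only sees whether a structure constant vanishes, and a relation which is lost along one chain of multiplications may survive along another.

In this paper we answer Jensen's question by showing that there is no containment in either direction. There is an absolute constant $C$ such that, for every prime $p$ and every $N\geq C(\log p)^2$, each of the orders $\leq^p_R$ and $\leq^0_R$ on $\Sym_N$ has a relation which the other lacks. The same holds for any two distinct primes once $N$ is large, see Theorem \ref{incomparable}.

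We also show that the dependence of the order on $p$ is equivalent to that of the basis, up to a quadratic change of rank. Namely, \emph{any} difference between the $p$-canonical and Kazhdan--Lusztig bases for $\Sym_n$ produces a relation in the $p$-cell order on $\Sym_N$ which fails in characteristic zero, for every $N\geq\binom{n+1}{2}-1$; see Theorem \ref{gain}. For example, the $2$-cell order differs from the Kazhdan--Lusztig order on $\Sym_{35}$. We do not determine the smallest rank in which the orders differ.

Both results rest on a structural theorem which holds uniformly in $p$. Given a simple reflection $s$ and $x,z\in\Sym_n$ with $zs<z$, we write down permutations $x^\flat,z^\sharp\in\Sym_N$ such that $z^\sharp\leq^p_R x^\flat$ if and only if the basis element labelled by $z$ occurs in the product of those labelled by $x$ and $s$. Thus the individual edges of the $W$-graph of $\Sym_n$ can be read off from the cell order of $\Sym_N$. Adding letters to a permutation in order to control its tableaux is also the method of \cite{LM}. There the aim is to place two permutations in one cell. Here we place them in different cells, so close together that a single product decides whether they are related.

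We have organised the paper in five sections. Section \ref{sec:background} collects the facts we need about $p$-canonical bases and cells. In Section \ref{sec:padding} we define the permutations $x^\flat$ and $z^\sharp$, and in Section \ref{sec:embedding} we prove the structural theorem. In Section \ref{sec:gain} we give a parity criterion for the two bases to agree, and use it to find relations which hold in characteristic $p$ but not in characteristic zero. In Section \ref{sec:loss} we use Williamson's intersection forms to find relations which fail in characteristic $p$.

\section{The $p$-canonical basis}\label{sec:background}

In this section we fix our notation and state the results from the literature on which we shall rely. A \emph{characteristic} is a prime or zero.

\subsection{The Hecke algebra and its bases}
We write $w\in\Sym_n$ as the word $w(1)\cdots w(n)$ and set $s_i=(i,i+1)$. Right multiplication therefore permutes positions, and left multiplication permutes letters. We let $\ell$ denote the length function and $\leq$ the Bruhat order, and we let $\LD(w)$ and $\RD(w)$ denote the sets of simple reflections $s$ with $sw<w$ and $ws<w$, respectively.

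The Hecke algebra $\HH_n$ is free over $\ZZ[v,v^{-1}]$ with standard basis $\{H_w\mid w\in\Sym_n\}$. For a simple reflection $s$ we set $b_s=H_s+v$, and we have
\begin{equation}\label{standard}
H_wb_s=\begin{cases}H_{ws}+vH_w&\text{if }ws>w,\\ H_{ws}+v^{-1}H_w&\text{if }ws<w,\end{cases}
\end{equation}
and similarly on the left. We let $\{b^p_w\}$ denote the $p$-canonical basis, and we write $b_w=b^0_w$ for the Kazhdan--Lusztig basis. We say that $b^p_w$ \emph{occurs in} $h\in\HH_n$ if it has non-zero coefficient when $h$ is expanded in the $p$-canonical basis. A Laurent polynomial is \emph{non-negative} if it belongs to $\ZZ_{\geq0}[v,v^{-1}]$. We write
\[
b^p_x=\sum_{y\leq x}h^p_{y,x}H_y=\sum_{y\leq x}m^p_{y,x}b_y,\qquad h^p_{x,x}=m^p_{x,x}=1 .
\]

\begin{prop}[{\cite[Proposition 4.2 and Lemma 4.3]{JW}}]\label{basic}
The following hold in every characteristic $p$.
\begin{enumerate}
\item The polynomials $h^p_{y,x}$ and $m^p_{y,x}$ are non-negative, and they are unchanged when both $x$ and $y$ are inverted.
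\item The structure constants of the $p$-canonical basis are non-negative and invariant under $v\mapsto v^{-1}$.
\item If $m^p_{y,x}\neq0$, then $\RD(x)\subseteq\RD(y)$.
\item If $s\in\RD(x)$, then $b^p_xb_s=(v+v^{-1})b^p_x$.
\end{enumerate}
\end{prop}

We shall refer to the absence of cancellation provided by (1) and (2) as \emph{positivity}.

\begin{prop}[{\cite[Section 3]{ABC}}]\label{parabolic}
Let $G$ be a standard parabolic subgroup and let $d$ be of minimal length in $Gd$. Then $h^p_{yd,xd}=h^p_{y,x}$ for all $x,y\in G$, where the right-hand side may be computed in $G$.
\end{prop}

A composition $\lambda$ of $n$, in which we allow zero parts, cuts $\{1,\dots,n\}$ into consecutive \emph{blocks} of sizes $\lambda_1,\lambda_2,\dots$. We let $I_\lambda$ be the set of simple reflections preserving every block, $\Sym_\lambda$ the subgroup they generate, and $w_\lambda$ its longest element. We set
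\[
b_\lambda=b_{w_\lambda}=\sum_{u\in\Sym_\lambda}v^{\ell(w_\lambda)-\ell(u)}H_u,
\qquad
\pi_\lambda=\sum_{u\in\Sym_\lambda}v^{\ell(w_\lambda)-2\ell(u)} .
\]

\begin{lem}\label{spherical}
We have $b^p_{w_\lambda}=b_\lambda$. If $I_\lambda\subseteq\RD(x)$, then $b^p_xb_\lambda=\pi_\lambda b^p_x$. If $b^p_y$ occurs in $hb_\lambda$ (respectively $b_\lambda h$) for some $h\in\HH_n$, then $I_\lambda\subseteq\RD(y)$ (respectively $I_\lambda\subseteq\LD(y)$).
\end{lem}

\begin{proof}
The first claim follows from Proposition \ref{basic}(3). The second holds because $b^p_xH_s=v^{-1}b^p_x$ for $s\in\RD(x)$. For the third, let $s\in I_\lambda$. Then $hb_\lambda$ lies in the $(v+v^{-1})$-eigenspace of right multiplication by $b_s$. By \eqref{standard} this eigenspace has dimension $n!/2$ over $\mathbb{Q}(v)$, and so it has basis $\{b^p_y\mid s\in\RD(y)\}$. The left-hand version follows by inversion.
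\end{proof}

\subsection{Tableaux and star operations}
We let $P(w)$ and $Q(w)$ denote the insertion and recording tableaux of $w$ under the Robinson--Schensted correspondence, drawn in the English convention.

\begin{defn}
Let $\lambda$ be a partition. A \emph{$\lambda$-column word} is a permutation obtained from a standard tableau with column lengths $\lambda_1,\lambda_2,\dots$ by reading each column from bottom to top, taking the columns from left to right.
\end{defn}

Row insertion of such a word rebuilds the tableau one column at a time. The $\lambda$-column words are therefore precisely the permutations $y$ with $Q(y)=Q(w_\lambda)$. They all satisfy $I_\lambda\subseteq\RD(y)$.

For non-commuting simple reflections $s$ and $t$, let $D(s,t)$ be the set of $w$ for which $\RD(w)$ contains exactly one of $s$ and $t$. For $w\in D(s,t)$, exactly one of $ws$ and $wt$ belongs to $D(s,t)$, and we denote it by $w^*$. The involution $w\mapsto w^*$ is a \emph{star operation}. The following is the statement that Vogan's generalised $\tau$-invariant determines the recording tableau.

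\begin{thm}[{\cite{Vog}, \cite[Section 5]{KL}}]\label{tau}
Let $\approx$ be a relation on $\Sym_n$. Suppose that $w\approx w'$ implies both that $\RD(w)=\RD(w')$ and that $w^*\approx (w')^*$ for every star operation defined at $w$. Then $w\approx w'$ implies that $Q(w)=Q(w')$.
\end{thm}

\subsection{Cells and edges}
We write $y\leq^p_Rx$ (respectively $y\leq^p_Lx$) if $b^p_y$ occurs in $b^p_xh$ (respectively $hb^p_x$) for some $h\in\HH_n$. These relations are transitive by positivity, and their equivalence classes are the right and left $p$-cells. We have $y\leq^p_Lx$ if and only if $y^{-1}\leq^p_Rx^{-1}$. When we speak of one order containing another, we regard both as sets of pairs.

\begin{thm}[{\cite[Theorem 4.33]{ABC}, and \cite{KL} for $p=0$}]\label{cells}
In every characteristic, the right $p$-cells of $\Sym_n$ are the fibres of $P$ and the left $p$-cells are the fibres of $Q$.
\end{thm}

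\begin{defn}
Let $\mu^p_s(z,x)$ denote the coefficient of $b^p_z$ in $b^p_xb_s$. A \emph{$p$-edge} is a triple $(x,s,z)$ such that $s\notin\RD(x)$ and $\mu^p_s(z,x)\neq0$. We let $\EE_p(n)$ denote the set of $p$-edges for $\Sym_n$. An edge is \emph{odd} or \emph{even} according to the parity of $\ell(x)-\ell(z)$.
\end{defn}

Every $p$-edge satisfies $s\in\RD(z)$, by Lemma \ref{spherical}. For $s\notin\RD(x)$ we have the multiplication formula of \cite[Section 2]{KL},
\begin{equation}\label{KLformula}
b_xb_s=b_{xs}+\sum_{z<x,\ s\in\RD(z)}\mu(z,x)\,b_z .
\end{equation}
Here the integer $\mu(z,x)$ vanishes unless $\ell(x)-\ell(z)$ is odd, and so \emph{every $0$-edge is odd}. We also recall from \cite[(2.3.e)]{KL} that if $z<x$ and $t\in\RD(x)\setminus\RD(z)$, then $\mu(z,x)$ is $1$ when $z=xt$ and is $0$ otherwise.

\section{Padded permutations}\label{sec:padding}

In this section we introduce the permutations $x^\flat$ and $z^\sharp$ and establish their combinatorial properties. Throughout this section and the next, we fix integers
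\[
1\leq k<n\qquad\text{and}\qquad N\geq\binom{n+1}{2}-1,
\]
and we set $M=N-n$. We call the letters $1,\dots,M$ \emph{small} and the letters $M+1,\dots,N$ \emph{large}.

Take the sequence $(n-1,n-2,\dots,1,0)$, subtract $1$ from its $k$th term, and then add $N-\binom{n+1}{2}+1$ to its first term. The result is a partition $(c_1,\dots,c_n)$ of $M$. We let $\sigma_j$ be the word, possibly empty, which lists the $j$th block of this partition in decreasing order.

\begin{defn}
For $x\in\Sym_n$ we write $\bar x_j=M+x(j)$, and we define two elements of $\Sym_N$ by
\begin{align*}
x^\flat&=\bar x_1\sigma_1\mid\cdots\mid\bar x_k\sigma_k\mid\bar x_{k+1}\sigma_{k+1}\mid\cdots\mid\bar x_n\sigma_n,\\
x^\sharp&=\bar x_1\sigma_1\mid\cdots\mid\bar x_k\bar x_{k+1}\sigma_k\mid\sigma_{k+1}\mid\cdots\mid\bar x_n\sigma_n .
\end{align*}
That is, $x^\sharp$ is obtained from $x^\flat$ by moving $\bar x_{k+1}$ to the left past $\sigma_k$. The vertical bars mark the blocks of the compositions $\nu$ and $\lambda$ of $N$, respectively, given by
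\[
\nu_j=c_j+1,\qquad \lambda_k=\nu_k+1,\qquad\lambda_{k+1}=\nu_{k+1}-1,\qquad\lambda_j=\nu_j\quad(j\neq k,k+1).
\]
\end{defn}

\begin{eg}\label{running}
Let $n=4$, $k=2$ and $N=9$. Then $(c_1,\dots,c_4)=(3,1,1,0)$, $\nu=(4,2,2,1)$ and $\lambda=(4,3,1,1)$. For $x=1342$ and $z=1324$ we have
\[
x^\flat=6321\mid84\mid95\mid7,\qquad z^\sharp=6321\mid874\mid5\mid9,\qquad
P(z^\sharp)=\begin{smallmatrix}1&4&5&9\\2&7\\3&8\\6\end{smallmatrix}\,.
\]
\end{eg}

\begin{lem}\label{padding}
The composition $\lambda$ is a partition with $\lambda_k>\lambda_{k+1}$. We have $I_\nu\subseteq\RD(x^\flat)$ for every $x\in\Sym_n$. If $s_k\in\RD(z)$, then $z^\sharp$ is a $\lambda$-column word.
\end{lem}

\begin{proof}
By construction $\lambda_{j+1}\leq c_j\leq\lambda_j$ for $1\leq j<n$, and $\lambda_k=c_k+2$. This gives the first claim. The second holds because each word $\bar x_j\sigma_j$ is decreasing.

Now suppose that $z(k)>z(k+1)$. Then $z^\sharp$ is decreasing on each block of $\lambda$, and so these blocks give increasing columns. The small letters fill the top $c_j$ nodes of the $j$th column for each $j$, and they form a standard tableau. Since $\lambda_{j+1}\leq c_j$, no large letter has a node to its right. The rows are therefore increasing.
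\end{proof}

\begin{lem}\label{unique}
There is exactly one $\lambda$-column word $u$ with $I_\nu\subseteq\LD(u)$, namely the longest element $u_0$ of the double coset $\Sym_\nu\Sym_\lambda$.
\end{lem}

\begin{proof}
Let $u$ be such a word and let $T=P(u)$. If $i$ and $i+1$ lie in the same block of $\nu$, then $i+1$ precedes $i$ in $u$, and so $i+1$ lies in a strictly lower row of $T$. Replace every entry from the $j$th block of $\nu$ by $j$, and transpose. We obtain a semistandard tableau of shape $\lambda$ and content $\nu$, from which $T$ can be recovered. In such a tableau the entries which are at most $j$ lie in the first $j$ rows. For $j\neq k$ they fill these rows, because $\nu_1+\dots+\nu_j=\lambda_1+\dots+\lambda_j$. Since all entries equal to $k$ must then lie in the $k$th row, the tableau is uniquely determined. Hence there is at most one such $u$.

It remains to check that $u_0$ is a $\lambda$-column word, as clearly $I_\nu\subseteq\LD(u_0)$. Let $r=\lambda_1+\dots+\lambda_k$. The word $u_0$ agrees with $w_\lambda$ outside the $k$th and $(k+1)$th blocks of $\lambda$, and on these two blocks it reads
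\[
r+\lambda_{k+1},\ r-1,\ r-2,\ \dots,\ r-\lambda_k+1\ \mid\ r+\lambda_{k+1}-1,\ \dots,\ r .
\]
These give the columns of a standard tableau, since $\lambda_k>\lambda_{k+1}$ ensures that the entry $r+\lambda_{k+1}$ has no node to its right.
\end{proof}

\section{An embedding theorem}\label{sec:embedding}

In this section we show that the order $\leq^p_R$ on $\Sym_N$ determines the set $\EE_p(n)$. We first reduce the relation $z^\sharp\leq^p_Rx^\flat$ to the non-vanishing of one coefficient, and we then calculate this coefficient.

\subsection{Reduction to a single product}

\begin{prop}\label{onestep}
Let $w,y\in\Sym_N$. Suppose that $I_\nu\subseteq\RD(w)$ and that $y$ is a $\lambda$-column word. Then $y\leq^p_Rw$ if and only if $b^p_y$ occurs in $b^p_wb_\lambda$.
\end{prop}

\begin{proof}
One implication holds by definition. For the other, suppose that $b^p_y$ occurs in $b^p_wb^p_g$ for some $g\in\Sym_N$. By Lemma \ref{spherical} we have $b^p_wb_\nu=\pi_\nu b^p_w$ and $b^p_yb_\lambda=\pi_\lambda b^p_y$. By positivity, $b^p_y$ therefore occurs in $b^p_w(b_\nu b^p_gb_\lambda)$. Hence there exists $u$ such that
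\[
b^p_u\text{ occurs in }b_\nu b^p_gb_\lambda\qquad\text{and}\qquad b^p_y\text{ occurs in }b^p_wb^p_u .
\]
It follows that $I_\nu\subseteq\LD(u)$ and that $y\leq^p_Lu\leq^p_Lw_\lambda$. By Theorem \ref{cells}, the $\lambda$-column words form a left $p$-cell. This cell contains $y$ and $w_\lambda$, and so it contains $u$. Thus $u=u_0$, by Lemma \ref{unique}.

The product $b_\nu b_\lambda$ is a non-zero multiple of $\sum_{u'\in\Sym_\nu\Sym_\lambda}v^{\ell(u_0)-\ell(u')}H_{u'}$. By unitriangularity, $b^p_{u_0}$ occurs in it. By positivity once more, $b^p_y$ occurs in $b^p_wb_\nu b_\lambda=\pi_\nu b^p_wb_\lambda$.
\end{proof}

\subsection{Removing the small letters}
We identify $\Sym_n$ with the standard parabolic subgroup $G$ of $\Sym_N$ which permutes the large letters, and we let $w_G$ be its longest element. We write $s$ for the $k$th simple reflection of $\Sym_n$, so that $s=s_{M+k}$ as an element of $G$.

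Let $d=1^\flat$ and $d'=1^\sharp$. The large letters appear in increasing order in both words. Hence $d$ and $d'$ have minimal length in $Gd$ and $Gd'$, and we have $x^\flat=xd$ and $x^\sharp=xd'$ for $x\in G$.

Write $c=c_k$ and let $\{i,\dots,r\}$ be the $k$th block of $\lambda$, so that $r=i+c+1$. We set
\[
t_j=s_{r-1}s_{r-2}\cdots s_{r-j}\qquad(0\leq j\leq c+1).
\]
Right multiplication by $t_j$ moves the letter in position $r$ to position $r-j$. For $y\in G$ and $j\leq c$, we therefore have
\begin{equation}\label{cosets}
\ell(ydt_j)=\ell(yd)+j,\qquad dt_c=d',\qquad d's_i=sd' .
\end{equation}
Finally, let $\eta$ be the composition obtained from $\lambda$ by making $\{r\}$ into a separate block. Then $I_\eta=I_\lambda\setminus\{s_{r-1}\}\subseteq I_\nu$, and the $t_j$ are the minimal length representatives of the right cosets of $\Sym_\eta$ in $\Sym_\lambda$.

\begin{prop}\label{coefficient}
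For $x,z\in\Sym_n$, the coefficient of $b^p_{z^\sharp}$ in $b^p_{x^\flat}b_\lambda$ is $\pi_\eta\,\mu^p_s(z,x)$.
\end{prop}

\begin{proof}
We have $b_\lambda=b_\eta\Theta$, where $\Theta=\sum_{j=0}^{c+1}v^{c+1-j}H_{t_j}$. Lemmas \ref{spherical} and \ref{padding} give
\[
b^p_{x^\flat}b_\lambda=\pi_\eta\,b^p_{x^\flat}\Theta .
\]
Note that $H_w\Theta$ is a linear combination of elements $H_{wg}$, where $g$ is the product of a subword of $s_{r-1}\cdots s_i$. Let $\rho\colon\HH_N\to\HH_n$ be the linear map which sends $H_{yd'}$ to $H_y$ for $y\in G$, and which kills all other standard basis elements. We shall calculate $\rho(b^p_{x^\flat}b_\lambda)$ in two ways.

\smallskip
\noindent\textbf{Step 1.} We claim that if $w\leq x^\flat$ and $\rho(H_w\Theta)\neq0$, then $w\in Gd$.

Choose $g$ as above with $wg\in Gd'$. The word $wg$ has $k+1$ large letters in its first $r$ positions, and hence so does $w$. The word $x^\flat$ has $k$ large letters in its first $r-1$ positions. Since $w\leq x^\flat$, the word $w$ has at most $k$ large letters there. Thus $w(r)$ is large.

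In $wg$ this letter lies in the block $\{i,\dots,r\}$, and so it must occupy position $i$ or $i+1$. A subword of $s_{r-1}\cdots s_i$ moves it that far only if it uses all of $s_{r-1},\dots,s_{i+1}$. Hence $g$ is $t_c$ or $t_cs_i$, and in both cases $w\in Gd$ by \eqref{cosets}.

\smallskip
\noindent\textbf{Step 2.} Let $y\in G$. For $j\leq c$ we have $H_{yd}H_{t_j}=H_{ydt_j}$, and $ydt_j$ lies in $Gd'$ only when $j=c$. We also have
\[
H_{yd}H_{t_{c+1}}=H_yH_{d'}H_{s_i}=H_yH_sH_{d'} .
\]
Hence $\rho(H_{yd}\Theta)=H_y(v+H_s)=H_yb_s$. By Step 1 and Proposition \ref{parabolic}, we obtain
\begin{equation}\label{rho}
\rho(b^p_{x^\flat}b_\lambda)=\pi_\eta\sum_{y\in G}h^p_{yd,xd}\,H_yb_s=\pi_\eta\,b^p_xb_s .
\end{equation}

\smallskip
\noindent\textbf{Step 3.} Suppose that $b^p_w$ occurs in $b^p_{x^\flat}b_\lambda$. By positivity, $H_w$ has non-zero coefficient in this product. Hence $w=w'g$ for some $w'\leq x^\flat\leq w_Gd$ and some $g$ as above. By \eqref{cosets}, the lengths add in the product $w_Gd'=(w_Gd)t_c$, and $s_i\in\RD(w_Gd')$. The subword and lifting properties of the Bruhat order now give $w\leq w_Gd'$.

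If moreover $\rho(b^p_w)\neq0$, then $w\geq d'$. Passing to minimal length coset representatives preserves the Bruhat order, and so $w\in Gd'$. On the other hand, $\rho(b^p_{zd'})=b^p_z$ for every $z\in G$, by Proposition \ref{parabolic}. The coefficient of $b^p_{zd'}$ in $b^p_{x^\flat}b_\lambda$ is therefore the coefficient of $b^p_z$ in \eqref{rho}, as required.
\end{proof}

\begin{thm}\label{embedding}
Let $1\leq k<n$ and $N\geq\binom{n+1}{2}-1$, and let $x,z\in\Sym_n$ with $s_k\in\RD(z)$. In every characteristic $p$, we have
\[
z^\sharp\leq^p_Rx^\flat\ \text{ in }\Sym_N\qquad\text{if and only if}\qquad b^p_z\text{ occurs in }b^p_xb_{s_k}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{padding}, we may apply Proposition \ref{onestep} with $w=x^\flat$ and $y=z^\sharp$. The result then follows from Proposition \ref{coefficient}.
\end{proof}

\begin{cor}\label{containment}
Let $p$ and $q$ be characteristics and let $N\geq\binom{n+1}{2}-1$. If $\leq^p_R$ is contained in $\leq^q_R$ on $\Sym_N$, then $\EE_p(n)\subseteq\EE_q(n)$.
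\end{cor}

\begin{proof}
Given $(x,s_k,z)\in\EE_p(n)$, apply Theorem \ref{embedding} in both characteristics. The permutations $x^\flat$ and $z^\sharp$ are the same in each case.
\end{proof}

\begin{eg}
In Example \ref{running} we have $x=s_2s_3$ and $b_xb_{s_2}=b_{1432}+b_{1324}$. Of the twelve permutations $y\in\Sym_4$ with $s_2\in\RD(y)$, exactly two therefore satisfy $y^\sharp\leq^0_R632184957$. They give $y^\sharp=632198457$ and $y^\sharp=632187459$.
\end{eg}

\section{Relations gained in characteristic $p$}\label{sec:gain}

In this section we show that any difference between the $p$-canonical and Kazhdan--Lusztig bases forces the existence of an even $p$-edge, and hence of a new relation in the cell order. For a single cell module, Lanini and McNamara \cite[Section 4.3]{LM} point out the corresponding failure of bipartiteness as a consequence of Nguyen's classification of admissible $W$-graphs \cite{Ngu}. Parity criteria of a similar kind, phrased in terms of extensions between simple modules, appear in \cite{CPS}. We need the statement for the whole Hecke algebra, and we give a direct proof.

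\begin{prop}\label{parity}
If every edge in $\EE_p(n)$ is odd, then $b^p_x=b_x$ for all $x\in\Sym_n$.
\end{prop}

\begin{proof}
We abbreviate $m^p_{w,x}$ to $m_{w,x}$ and proceed in three steps.

\smallskip
\noindent\textbf{Step 1.} We claim that $m_{w,x}\neq0$ implies $\RD(w)=\RD(x)$.

Let $s\in\RD(w)\setminus\RD(x)$. We can calculate the coefficient of $b_w$ in $b^p_xb_s$ by expanding in the Kazhdan--Lusztig basis either before or after multiplying. This gives
\begin{equation}\label{twoways}
(v+v^{-1})\,m_{w,x}+\sum_{u:\,s\notin\RD(u)}\mu^0_s(w,u)\,m_{u,x}=\sum_y\mu^p_s(y,x)\,m_{w,y}.
\end{equation}
Every term is non-negative, and the term $u=ws$ on the left is $m_{ws,x}$.

Call $w$ \emph{good} if $m_{w,y}=0$ whenever $\ell(y)-\ell(w)$ is odd. Suppose that $w$ is good, that $s\in\RD(w)$, and that $\ell(x)-\ell(w)$ is even. If $s\notin\RD(x)$, then the right-hand side of \eqref{twoways} vanishes because all edges are odd, and so
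\begin{equation}\label{vanishing}
m_{w,x}=m_{ws,x}=0 .
\end{equation}
If $s\in\RD(x)$, then $m_{ws,x}=0$ by Proposition \ref{basic}(3). This shows that $ws$ is good. The longest element of $\Sym_n$ is good, and so every element is good by downward induction on length.

Now suppose that $m_{w,x}\neq0$. Then $\ell(x)-\ell(w)$ is even, and \eqref{vanishing} shows that $\RD(w)\subseteq\RD(x)$. The reverse inclusion is Proposition \ref{basic}(3).

\smallskip
\noindent\textbf{Step 2.} For a set $I$ of simple reflections, let $\HH^I$ be the span of the $b_w$ with $\RD(w)=I$. By Step 1, this is also the span of the $b^p_w$ with $\RD(w)=I$. Fix non-commuting simple reflections $s$ and $t$. Let $V$ be the sum of those $\HH^I$ for which $|I\cap\{s,t\}|=1$, and let $\mathrm{pr}\colon\HH_n\to V$ be the projection which kills the remaining $\HH^I$. Define a linear involution $K$ of $V$ by $K(b_w)=b_{w^*}$. We claim that, for $x\in D(s,t)$, the element $K(b^p_x)$ is a multiple of a single $p$-canonical basis element.

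Suppose without loss of generality that $\RD(x)\cap\{s,t\}=\{s\}$. By \eqref{KLformula} and the remarks following it, we have $\mathrm{pr}(b_wb_t)=b_{w^*}$ whenever $\RD(w)\cap\{s,t\}=\{s\}$. By Step 1, it follows that $K(b^p_x)=\mathrm{pr}(b^p_xb_t)$. The matrix of $K$ in the $p$-canonical basis of $V$ is therefore non-negative. Since $K^2=1$, the element $K(b^p_y)$ must be a multiple of $b^p_x$ for every $b^p_y$ occurring in $K(b^p_x)$. As $K$ is injective, there is exactly one such $y$.

\smallskip
\noindent\textbf{Step 3.} Write $w\approx w'$ if there exists $x$ such that $m_{w,x}$ and $m_{w',x}$ are both non-zero. By Steps 1 and 2, this relation satisfies the hypotheses of Theorem \ref{tau}. Hence $m_{w,x}\neq0$ implies $Q(w)=Q(x)$. Since $m_{w^{-1},x^{-1}}=m_{w,x}$, it also implies $P(w)=P(x)$, and so $w=x$.
\end{proof}

\begin{thm}\label{gain}
Let $p$ be a prime, and suppose that $b^p_w\neq b_w$ for some $w\in\Sym_n$. Then, for every $N\geq\binom{n+1}{2}-1$, the order $\leq^p_R$ on $\Sym_N$ is not contained in the Kazhdan--Lusztig order $\leq^0_R$.
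\end{thm}

\begin{proof}
By Proposition \ref{parity}, the set $\EE_p(n)$ contains an even edge. This edge does not belong to $\EE_0(n)$, and so the result follows from Corollary \ref{containment}.
\end{proof}

Let $n_{\mathrm{bas}}(p)$ be the least $n$ for which the $p$-canonical and Kazhdan--Lusztig bases of $\HH_n$ differ, and let $n_{\mathrm{ord}}(p)$ be the least $n$ for which $\leq^p_R$ and $\leq^0_R$ differ on $\Sym_n$. The former is finite by \cite{Wil17}; see also Section \ref{sec:loss}. Equal bases give equal orders, and so we obtain the following.

\begin{cor}\label{threshold}
For every prime $p$ we have
\[
n_{\mathrm{bas}}(p)\leq n_{\mathrm{ord}}(p)\leq\binom{n_{\mathrm{bas}}(p)+1}{2}-1 .
\]
\end{cor}

\begin{eg}
We have $n_{\mathrm{bas}}(2)=8$ by \cite{Wil12}, and therefore $8\leq n_{\mathrm{ord}}(2)\leq35$.
\end{eg}

\begin{rmk}
For $p>n$, Soergel showed that the equality of the two bases of $\HH_n$ is equivalent to the part of Lusztig's conjecture for $\mathrm{SL}_n$ which concerns weights around the Steinberg weight \cite{Soe}. By Theorem \ref{gain}, this part of the conjecture follows from the containment of $\leq^p_R$ in $\leq^0_R$ in rank $\binom{n+1}{2}-1$.
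\end{rmk}

\section{Relations lost in characteristic $p$}\label{sec:loss}

So far we have produced relations which hold in characteristic $p$ and fail in characteristic zero. In this section we produce relations which fail in characteristic $p$, and we deduce that the orders are pairwise incomparable. For an expression $\underline w=s_{i_1}\cdots s_{i_l}$ we write $b_{\underline w}=b_{s_{i_1}}\cdots b_{s_{i_l}}$.

\begin{lem}\label{paths}
Suppose that $\EE_q(n)\subseteq\EE_p(n)$, and let $\underline w$ be an expression in the simple reflections of $\Sym_n$. If $b^q_z$ occurs in $b_{\underline w}$, then so does $b^p_z$.
\end{lem}

\begin{proof}
We argue by induction on the length of $\underline w$, the empty case being trivial. Let $\underline w=\underline w's$. Then $b^q_z$ occurs in $b^q_xb_s$ for some $b^q_x$ occurring in $b_{\underline w'}$. Either $s\in\RD(x)$ and $z=x$, or $(x,s,z)\in\EE_q(n)$. In both cases $b^p_z$ occurs in $b^p_xb_s$. By induction $b^p_x$ occurs in $b_{\underline w'}$, and we conclude by positivity.
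\end{proof}

\subsection{Williamson's expressions}
The coefficient of $b^p_z$ in $b_{\underline w}$ is the graded rank, over a field of characteristic $p$, of an integral matrix called the \emph{intersection form} of $\underline w$ at $z$ \cite[Section 3]{JW}. In particular, its constant term is the rank of the degree zero part of this form. We shall use the following construction. The divided difference operators on $\ZZ[\xi_1,\dots,\xi_5]$ are given by $\partial_if=(f-s_if)/(\xi_i-\xi_{i+1})$, and $\partial_w$ denotes their composite along a reduced expression for $w\in\Sym_5$.

\begin{thm}[{\cite[Theorem 1.1 and Section 5]{Wil17}}]\label{williamson}
Suppose that
\begin{equation}\label{kappa}
\kappa=\partial_{w_m}\bigl(\xi_1^{a_m}\xi_5^{a'_m}\cdots\partial_{w_2}\bigl(\xi_1^{a_2}\xi_5^{a'_2}\,\partial_{w_1}(\xi_1^{a_1}\xi_5^{a'_1})\bigr)\cdots\bigr)
\end{equation}
is a non-zero integer. Let $a=\sum a_j$, $a'=\sum a'_j$ and $n=a+5+a'$, and let $z$ be the longest element of $\Sym_{(a,5,a')}\leq\Sym_n$. There is an expression $\underline w$ whose degree zero intersection form at $z$ is the $1\times1$ matrix $(\pm\kappa)$, and which has the following shape.
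\begin{enumerate}
\item The letters $s_1,\dots,s_a$ form the subword $f_1f_2\cdots f_a$, where $f_j=s_as_{a-1}\cdots s_j$. Each $f_j$ is a contiguous segment of $\underline w$.
\item The same holds with $a'$ in place of $a$ and $s_{n-i}$ in place of $s_i$.
\item The letters $s_{a+1},\dots,s_{a+4}$ appear $10+a+a'$ times in total.
\end{enumerate}
\end{thm}

The cell order does not see degrees, and so we must check that no other degree contributes.

\begin{lem}\label{alldegrees}
In the setting of Theorem \ref{williamson}, the element $b^p_z$ occurs in $b_{\underline w}$ if and only if $\kappa$ is non-zero in characteristic $p$.
\end{lem}

\begin{proof}
Expand $b_{\underline w}$ from right to left using the left-hand version of \eqref{standard}. The coefficient of $H_z$ is a sum over the subexpressions of $\underline w$ with product $z$. In each term, a letter which is used contributes $1$ and a letter which is omitted contributes $v^{\pm1}$.

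Fix such a subexpression, and apply its transpositions to $1,\dots,n$ from right to left. The point $1$ is not moved before we reach $f_1$, and it must be sent to $z(1)=a$. The letters to the left of $f_1$ fix $1,\dots,a$. Hence $s_1,\dots,s_{a-1}$ are used in $f_1$ and $s_a$ is omitted. It follows that the part of the subexpression to the right of $f_1$ reverses the interval $\{2,\dots,a\}$. Repeating the argument with $f_2,\dots,f_a$, we see that every $s_a$ is omitted and every $s_i$ with $i<a$ is used. In the same way, every $s_{a+5}$ is omitted and every $s_i$ with $i>a+5$ is used.

All partial products therefore lie in $\Sym_{(a,5,a')}$. Hence each of the $a+a'$ omitted letters $s_a$ and $s_{a+5}$ contributes $v$. At least $10$ of the letters in (3) are used, since the longest element of $\Sym_5$ has length $10$, and so at most $a+a'$ of them are omitted. Thus the coefficient of $H_z$ in $b_{\underline w}$ involves no negative power of $v$.

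By positivity, the same is true of the coefficient of $b^p_z$ in $b_{\underline w}$. This coefficient is invariant under $v\mapsto v^{-1}$, and so it is constant. It is therefore equal to the rank of $(\pm\kappa)$ in characteristic $p$.
\end{proof}

\subsection{Comparing two characteristics}

\begin{defn}
For an integer $\kappa\geq2$, let $t(\kappa)$ be the least number of moves of the form $(\alpha,\beta)\mapsto(\alpha,\alpha+\beta)$ or $(\alpha,\beta)\mapsto(\alpha+\beta,\beta)$ needed to pass from $(1,0)$ to a pair whose first entry is $\kappa$.
\end{defn}

By Euclid's algorithm, if $0<r<\kappa$ is coprime to $\kappa$, then $t(\kappa)$ is at most the sum of the partial quotients of $r/\kappa$. In particular $t(\kappa)\leq\kappa$. The operators in the next proof are those of \cite[Section 6]{Wil17}.

\begin{prop}\label{loss}
Let $\kappa\geq2$ and $n=3t(\kappa)+9$. Let $p$ be a prime dividing $\kappa$, and let $q$ be zero or a prime not dividing $\kappa$. Then $\EE_q(n)\not\subseteq\EE_p(n)$. Consequently, $\leq^q_R$ is not contained in $\leq^p_R$ on $\Sym_N$ for any $N\geq\binom{n+1}{2}-1$.
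\end{prop}

\begin{proof}
Consider the operators
\[
L(f)=\partial_2\partial_1\bigl(\xi_1^2\,\partial_1(\xi_1f)\bigr),\qquad
U(f)=-\partial_3\partial_4\bigl(\xi_5^2\,\partial_4(\xi_5f)\bigr)
\]
on linear forms, and set $\omega_j=\xi_1+\dots+\xi_j$. The form $\omega_5$ is fixed by $L$ and $U$ and killed by every $\partial_i$, and so we may calculate modulo $\omega_5$. Since $\partial_1(\xi_1^2)=\omega_2$ and $\partial_2(\omega_2^2)=\omega_1+\omega_3$, we have
\[
L(\omega_1)=L(\omega_2)=\omega_1+\omega_3,\qquad L(\omega_3)=\omega_3,\qquad L(\omega_4)=\omega_4 .
\]
The substitution $\xi_i\mapsto-\xi_{6-i}$ conjugates $L$ to $U$ and exchanges $\omega_j$ with $\omega_{5-j}$. Hence
\[
U(\omega_4)=U(\omega_3)=\omega_4+\omega_2,\qquad U(\omega_2)=\omega_2,\qquad U(\omega_1)=\omega_1 .
\]
To $f=\sum_{j=1}^4\gamma_j\omega_j$ we attach the pair $(\alpha,\beta)=(\gamma_1+\gamma_2,\gamma_3+\gamma_4)$. Then $L$ and $U$ act on pairs by the two moves above, and $\partial_1L(f)=\alpha$.

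The form $\xi_1=\omega_1$ has pair $(1,0)$. There is therefore a product $X$ of $t(\kappa)$ operators, each equal to $L$ or $U$, such that $\partial_1LX(\xi_1)=\kappa$. Up to sign, this is an expression of the form \eqref{kappa} with $a+a'=3t(\kappa)+4$. Lemma \ref{alldegrees} provides an expression $\underline w$ and an element $z\in\Sym_n$ such that $b^q_z$ occurs in $b_{\underline w}$ and $b^p_z$ does not. The two claims follow from Lemma \ref{paths} and Corollary \ref{containment}.
\end{proof}

\begin{eg}
The moves $(1,0)\mapsto(1,1)\mapsto(2,1)\mapsto(2,3)\mapsto(5,3)$ show that $t(5)\leq4$. Correspondingly,
\[
\partial_1LULUL(\xi_1)=\partial_1(5\omega_1+5\omega_3+3\omega_4)=5 .
\]
Thus, for $N\geq\binom{22}{2}-1=230$, the $5$-cell order on $\Sym_N$ does not contain the cell order in any other characteristic.
\end{eg}

To estimate the rank in general, we use two results on continued fractions. Moshchevitin and Shkredov proved that every prime $p$ has a positive multiple $\kappa=O(p^{30})$ which is the denominator of a reduced fraction whose partial quotients are bounded by an absolute constant \cite{MS}. Such a fraction has $O(\log\kappa)$ partial quotients, and so $t(\kappa)=O(\log p)$. Larcher proved that every prime $p$ is itself the denominator of a reduced fraction whose partial quotients have sum $O(\log p\,\log\log2p)$ \cite{Lar}; see also \cite{ABH}. Hence $t(p)=O(\log p\,\log\log2p)$.

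\begin{thm}\label{incomparable}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item Let $p$ be a prime and let $N\geq C(\log p)^2$. Then neither of the orders $\leq^p_R$ and $\leq^0_R$ on $\Sym_N$ contains the other.
\item Let $q<p$ be primes and let $N\geq C(\log p\,\log\log p)^2$. Then neither of the orders $\leq^p_R$ and $\leq^q_R$ on $\Sym_N$ contains the other.
\end{enumerate}
The same statements hold for the left orders.
\end{thm}

\begin{proof}
For (1), choose a multiple $\kappa$ of $p$ with $t(\kappa)=O(\log p)$. Let $n=3t(\kappa)+9$ and $N\geq\binom{n+1}{2}-1$. By Proposition \ref{loss}, the order $\leq^0_R$ is not contained in $\leq^p_R$ on $\Sym_N$. The same proposition gives $\EE_0(n)\neq\EE_p(n)$, and so the two bases of $\HH_n$ differ. By Theorem \ref{gain}, the order $\leq^p_R$ is not contained in $\leq^0_R$ on $\Sym_N$.

For (2), apply Proposition \ref{loss} with $\kappa=p$, and then with $\kappa=q$ and the roles of the two primes exchanged. Both $t(p)$ and $t(q)$ are $O(\log p\,\log\log p)$. The statements for the left orders follow by inversion.
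\end{proof}

\begin{rmk}
The results on continued fractions serve only to lower the rank. The elementary bound $t(\kappa)\leq\kappa$ gives both conclusions of Theorem \ref{incomparable} for all $N\geq\binom{3p+10}{2}-1$.
\end{rmk}

\end{document}
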